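\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\repdim}{\operatorname{rep.dim.}}
\newcommand{\gldim}{\operatorname{gl.dim.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

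\begin{frontmatter}
\title{Auslander generators under socle equivalence of selfinjective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assem, Skowro\'nski and Trepode stated that socle equivalence preserves
representation dimension and Auslander generators. We show that the
assertion on generators is false in general. We give a short proof of both
assertions when the Nakayama permutations agree and the representation
dimension is at most four, and in every dimension under a hypothesis
implicit in their argument. Equality of the dimensions in general is left
open.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Auslander defined the representation dimension as a homological measure of
the size of a module category, and proved that it is at most two exactly
for the representation-finite algebras \cite{Au}. It is always finite, by
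Iyama \cite{I}, and admits no uniform bound, by Rouquier \cite{R}. Since
it is hard to compute, it is useful to know which changes of the algebra
do not affect it. Dugas \cite{D} and Guo \cite{Gu} showed that stable
equivalence is one of them.

This paper concerns socle equivalence. Let $A,A'$ be basic, connected,
non-semisimple selfinjective algebras over a field, with a common quotient
$B=A/\soc A=A'/\soc A'$. The main theorem of Assem, Skowro\'nski and
Trepode \cite[Theorem~A]{AST} states that $\repdim A=\repdim A'$. Its full
form \cite[Theorem~3.4]{AST} adds that, if $N$ is a $B$-module and
$N\oplus A$ is an Auslander generator for $\mod A$, then $N\oplus A'$ is
one for $\mod A'$.

Our aim was a simpler proof of this theorem at full strength. We do not
achieve it, and for the full form no proof exists, because that statement
is false. The argument of \cite{AST} rests on its Lemma~2.4, according to
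which the radicals of corresponding projective modules can be identified
compatibly with their maps to the common socle factor. We say that $A,A'$
have \emph{compatible radicals} when this holds. It can fail even for
local algebras, so the argument does not establish the equality of
dimensions either. Our positive result is the following.

\begin{maintheorem}
\label{th:A}
Let $A,A'$ and $B$ be as above, and let $N$ be a $B$-module. Then
\[
  \gldim\End_A(N\oplus A)=\gldim\End_{A'}(N\oplus A')
\]
in each of the following cases:
\begin{enumerate}[(a)]
\item $A$ and $A'$ have compatible radicals;
\item $B$ belongs to $\add N$;
\item $A$ and $A'$ have the same Nakayama permutation, and one of the two
global dimensions is at most four.
\end{enumerate}
\end{maintheorem}

Case (a) is what the argument of \cite{AST} proves. We keep their idea of
comparing kernels of approximations, but compute these kernels inside
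$\mod B$. The proof then takes a few lines, with no diagram chase and no
minimal resolutions. Case (b) is essentially an observation of Erdmann,
Holm, Iyama and Schr\"oer \cite{EHIS}. Case (c) appears to be new. There
the two kernels need not be isomorphic, and we compare them by counting
morphisms to $N$. The condition on Nakayama permutations cannot be dropped
from (c).

\begin{maintheorem}
\label{th:B}
Over every field there exist socle equivalent, basic and connected
selfinjective algebras $A,A'$, both of representation dimension three, and
a $B$-module $N$ such that $N\oplus A$ is an Auslander generator for
$\mod A$, but $N\oplus A'$ is not one for $\mod A'$.
\end{maintheorem}

Theorem~\ref{th:A} gives the following corrected version of the theorem
of \cite{AST}.

\begin{maincorollary}
\label{cor:C}
Assume that $A,A'$ have compatible radicals, or that they have the same
Nakayama permutation and $\repdim A\leqslant4$. Then
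$\repdim A=\repdim A'$. Moreover, for a $B$-module $N$, the module
$N\oplus A$ is an Auslander generator if and only if $N\oplus A'$ is one.
\end{maincorollary}

We neither prove nor disprove the general equality
$\repdim A=\repdim A'$ when the Nakayama permutations differ, or when both
dimensions are at least five. For tame algebras over an algebraically
closed field it follows from the bound $\repdim A\leqslant3$ in the recent
preprint of Chen, Chen, Wen and Xia \cite{CCWX}.

Section~\ref{sec:prelim} describes the two kernels to be compared, and
Section~\ref{sec:invariance} proves Theorem~\ref{th:A} and
Corollary~\ref{cor:C}. Section~\ref{sec:tilted} discusses the hypothesis
on Nakayama permutations and the algebras of tilted type.
Section~\ref{sec:examples} contains the counterexamples, including the
proof of Theorem~\ref{th:B}.

\section{Approximations and socle equivalence}
\label{sec:prelim}

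\subsection{Notation.}
Algebras are basic, connected, non-semisimple and finite dimensional over
an arbitrary field $K$, except that the quotient $B$ may be semisimple and
disconnected. We work with finite dimensional right modules and put
$[X,Y]=\dim_K\Hom(X,Y)$. A module is \emph{cogenerated} by $N$ if it
embeds in some $N^r$. A \emph{right $\add N$-approximation} of $X$ is a
morphism $N_0\to X$, with $N_0\in\add N$, through which every morphism
$N\to X$ factors. Left approximations are defined dually. Both always
exist.

\subsection{Representation dimension.}
The number $\repdim A$ is the least value of $\gldim\End_AM$ on the
generator-cogenerators $M$ of $\mod A$, and an \emph{Auslander generator}
is a module attaining it. For a generator-cogenerator $M$, let $d_M(X)$ be
the projective dimension of $\Hom_A(M,X)$ over $\End_AM$. We use the
following standard result, see \cite{Au,EHIS}.

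\begin{theorem}
\label{th:aus}
We have $\gldim\End_AM=2+\sup\{d_M(X)\mid X\in\mod A\}$. Moreover,
$d_M(X)=0$ if and only if $X\in\add M$.
\end{theorem}

We call $Y$ an \emph{$M$-syzygy} of $X$ if it is isomorphic to the kernel
of some right $\add M$-approximation of $X$. Then $\Hom_A(M,Y)$ is the
kernel of an epimorphism from a projective module onto $\Hom_A(M,X)$.
Hence, for $m\geqslant1$,
\begin{equation}
\label{eq:shift}
  d_M(X)\leqslant m \iff d_M(Y)\leqslant m-1 .
\end{equation}

\subsection{Socle equivalence.}
From now on, $A,A'$ are selfinjective with $B=A/\soc A=A'/\soc A'$. We fix
a $B$-module $N$ and put $M=N\oplus A$ and $M'=N\oplus A'$.

If $\soc A$ does not annihilate an $A$-module $X$, then some morphism from
an indecomposable projective module to $X$ is nonzero on the socle, hence
a split monomorphism. So every $A$-module is the direct sum of a
projective module and a $B$-module; this is the rejection lemma of Drozd
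and Kirichenko. In particular, it suffices to consider $B$-modules $X$ in
Theorem~\ref{th:aus}, and $A$ has an Auslander generator of the form
$N\oplus A$.

Let $Q$ be a projective $B$-module, with projective covers $P\to Q$ in
$\mod A$ and $P'\to Q$ in $\mod A'$. These restrict to morphisms
\[
  \theta:\rad P\to Q,\qquad \theta':\rad P'\to Q
\]
with image $\rad Q$ and with kernels $\soc P$ and $\soc P'$. Since
$\rad P$ is the largest $B$-submodule of the injective module $P$, it is
the injective envelope of $\soc P$ in $\mod B$. The same holds for $P'$.

\begin{definition*}
The algebras $A,A'$ have \emph{the same Nakayama permutation} if
$\soc P\cong\soc P'$, or equivalently $\rad P\cong\rad P'$, for every $Q$.
They have \emph{compatible radicals} if, for every $Q$, there is an
isomorphism $\varphi:\rad P\to\rad P'$ with $\theta'\varphi=\theta$.
\end{definition*}

To morphisms $u:N_0\to X$ and $w:Q\to X$ in $\mod B$ we attach the
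$B$-modules
\begin{equation}
\label{eq:Y}
\begin{aligned}
  Y&=\Ker\big((u\ \ w\theta):N_0\oplus\rad P\to X\big),\\
  Y'&=\Ker\big((u\ \ w\theta'):N_0\oplus\rad P'\to X\big).
\end{aligned}
\end{equation}

\begin{lemma}
\label{lem:syz}
Let $u$ be a right $\add N$-approximation of a $B$-module $X$, and let
$w:Q\to X$ lift a projective cover of $\Coker u$ in $\mod B$. Then $Y$ is
an $M$-syzygy of $X$, and $Y'$ is an $M'$-syzygy of $X$.
\end{lemma}

\begin{proof}
The induced morphism $N_0\oplus P\to X$ is surjective and extends $u$, so
it is a right $\add M$-approximation. Its kernel lies in
$N_0\oplus\rad P$, because the kernel of $Q\to\Coker u$ lies in $\rad Q$.
The same applies to $A'$.
\end{proof}

\section{Transfer of Auslander generators}
\label{sec:invariance}

Lemma~\ref{lem:syz} already settles cases (a) and (b) of
Theorem~\ref{th:A}, as we shall see below. For case (c) we need the next
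proposition. Its proof is a variant of Schanuel's lemma. Sequences of the
shape \eqref{eq:ried}, and the resulting inequality, are familiar from
Riedtmann's work on degenerations \cite{Ri}.

\begin{proposition}
\label{prop:key}
Assume that $A,A'$ have the same Nakayama permutation. In \eqref{eq:Y},
let $u$ be a right $\add N$-approximation and let $w$ be arbitrary. Then:
\begin{enumerate}[(a)]
\item $[Y,N]=[Y',N]$;
\item if $Y$ is cogenerated by $N$, then $Y\cong Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $R$ be the intersection of the kernels of all morphisms $Y'\to N$.
Then $Y'/R$ is cogenerated by $N$. The projection $Y'\to N_0$ vanishes on
$R$, so $R\subseteq\rad P'$. Write $P'=P'_1\oplus P'_2$, where
$P'_2\supseteq R$ is an injective envelope of $R$ in $\mod A'$. This
induces a decomposition $Q=Q_1\oplus Q_2$ and, by uniqueness of projective
covers, a decomposition $P=P_1\oplus P_2$. For $k=1,2$, identify
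$\rad P_k$ and $\rad P'_k$ with one injective $B$-module $I_k$, and let
$\theta_k,\theta'_k:I_k\to Q_k$ be the components of $\theta,\theta'$.
Inside $N_0\oplus I_1\oplus I_2$ we now have
\[
  Y=\Ker(u\ \ w\theta_1\ \ w\theta_2),\qquad
  Y'=\Ker(u\ \ w\theta'_1\ \ w\theta'_2),
\]
and we introduce the intermediate module
\[
  Z=\Ker(u\ \ w\theta_1\ \ w\theta'_2).
\]
Put $W=\soc I_2=\soc R$. Both $\theta_k$ and $\theta'_k$ induce
isomorphisms $I_k/\soc I_k\to\rad Q_k$. Hence $Z/W\cong Y/W$ and
$Z/\soc I_1\cong Y'/\soc I_1$. In particular, $\dim_KZ=\dim_KY'$.

Let $f,h_1,h_2$ be the projections of $Y'$ to $N_0,I_1,I_2$. Since $h_1$
vanishes on $R$ and $I_1$ is injective, $h_1$ factors through some $N^r$.
As $u$ is an approximation, there is $\gamma:Y'\to N_0$ with
$u\gamma=w(\theta'_1-\theta_1)h_1$. We obtain a morphism
\[
  \rho=(f+\gamma,\,h_1,\,h_2):Y'\to Z .
\]
It is the identity on $W$, because $\gamma$ vanishes on $R$. Therefore
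every morphism $Z\to N$ vanishes on $W$, as its composite with $\rho$ does.

The module $L=\Ker u$ is the kernel of the projection to $I_1\oplus I_2$,
both in $Y'$ and in $Z$, and $\rho$ commutes with these projections. So the
morphism $L\oplus Y'\to Z$ given by $(l,y)\mapsto l+\rho(y)$ has kernel
$\{(-\rho(y),y)\mid y\in L\}\cong L$. Comparing dimensions, we get an exact
sequence
\begin{equation}
\label{eq:ried}
  0\to L\to L\oplus Y'\to Z\to0 .
\end{equation}
Applying $\Hom_B(-,N)$ gives the first inequality in
\begin{equation}
\label{eq:count}
  [Y',N]\leqslant[Z,N]=[Z/W,N]=[Y/W,N]\leqslant[Y,N].
\end{equation}
Exchanging $A$ and $A'$ gives $[Y,N]\leqslant[Y',N]$.

(b) By (a), equality holds throughout \eqref{eq:count}, so every morphism
$Y\to N$ vanishes on $W$. If $Y$ is cogenerated by $N$, this forces $W=0$,
whence $I_2=0$ and $Z=Y$. Moreover, the projection $Y\to I_1$ then factors
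through some $N^r$. The construction of $\rho$ thus also yields
$\sigma:Y\to Y'$ commuting with the projections to $I_1$. The morphism
$y\mapsto(y-\rho\sigma(y),\sigma(y))$ splits \eqref{eq:ried}, and
$Y\cong Y'$ by the Krull--Schmidt theorem.
\end{proof}

\begin{corollary}
\label{cor:syz}
If $A,A'$ have the same Nakayama permutation, then a $B$-module is an
$M$-syzygy of some $A$-module if and only if it is an $M'$-syzygy of some
$A'$-module.
\end{corollary}

\begin{proof}
Let $U$ be a $B$-module and $f:U\to N_0$ a left $\add N$-approximation.
Extend an injective envelope $\Ker f\to I$ in $\mod B$ to $h:U\to I$. Write
$I=\rad P=\rad P'$, where $P,P'$ are the injective envelopes of $I$ over
$A,A'$. The monomorphism $(f,h)$ gives exact sequences
\[
  0\to U\to N_0\oplus P\to C\to0,\qquad
  0\to U\to N_0\oplus P'\to C'\to0 .
\]
Its image contains $0\oplus\soc I$, so $C=\Coker(f,\theta h)$ and
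$C'=\Coker(f,\theta'h)$. The $K$-duals of $C,C'$ are thus a pair of the
form \eqref{eq:Y} for the opposite algebras, whose Nakayama permutations
also agree. Proposition~\ref{prop:key}(a), applied with the dual of $N$,
gives $[N,C]=[N,C']$. Also $[N,P]=[N,I]=[N,P']$. By counting dimensions,
$\Hom(N,-)$ is exact on the first sequence if and only if it is exact on
the second.

Suppose that $U$ is the kernel of a right $\add M$-approximation
$M_0\to X$. The inclusion $U\to M_0$ extends to $N_0\oplus P$, since $f$ is
a left approximation and $A$ is injective. So the first sequence is a
pullback of $0\to U\to M_0\to X\to0$, and $\Hom(N,-)$ is exact on it. It is
then exact on the second, which makes $U$ an $M'$-syzygy of $C'$. The
converse follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $X$ be a $B$-module and take $Y,Y'$ as in Lemma~\ref{lem:syz}. Each of
the conditions $d_M(X)=0$ and $d_{M'}(X)=0$ means that $X\in\add N$.

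In case (a), $Y\cong Y'$ by \eqref{eq:Y}. In case (b), $u$ is surjective,
so $Q=0$ and $Y=Y'$. In both cases \eqref{eq:shift} and induction on $m$
show that $d_M(X)\leqslant m$ if and only if $d_{M'}(X)\leqslant m$, and
Theorem~\ref{th:aus} applies.

In case (c), we have the same equivalence for $m\leqslant1$. Indeed, if one
of $Y,Y'$ lies in $\add N$, then $Y\cong Y'$ by
Proposition~\ref{prop:key}(b). By symmetry and Theorem~\ref{th:aus}, it
remains to show that $d_{M'}(X)\leqslant2$ when $d_M\leqslant2$ on all of
$\mod A$. By Corollary~\ref{cor:syz}, $Y'$ is an $M$-syzygy, so
$d_M(Y')\leqslant1$. Hence $d_{M'}(Y')\leqslant1$, that is,
$d_{M'}(X)\leqslant2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Theorem~\ref{th:A}, applied to an Auslander generator for $\mod A$, gives
$\repdim A'\leqslant\repdim A$. So the hypothesis also holds with $A$ and
$A'$ exchanged, and the dimensions are equal. The assertion on generators
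now follows from Theorem~\ref{th:A}.
\end{proof}

\section{Nakayama permutations and algebras of tilted type}
\label{sec:tilted}

The Nakayama permutations agree when both algebras are weakly symmetric,
for instance symmetric or local. There is also a criterion involving $A$
alone.

\begin{lemma}
Assume that the modules $\rad P/\soc P$, for $P$ ranging over the
isomorphism classes of indecomposable projective $A$-modules, are pairwise
nonisomorphic. Then $A,A'$ have the same Nakayama permutation.
\end{lemma}

\begin{proof}
Let $P,P'$ cover an indecomposable projective $B$-module $Q$, and let $P_1$
be the injective envelope of $\soc P'$ in $\mod A$. Then
$\rad P_1\cong\rad P'$, so
$\rad P_1/\soc P_1\cong\rad Q\cong\rad P/\soc P$. Hence $P_1\cong P$.
\end{proof}

A selfinjective algebra is \emph{of tilted type} if it is the orbit algebra
of the repetitive category of a tilted algebra under an admissible infinite
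cyclic group. Over an algebraically closed field, the
representation-infinite ones have representation dimension three
\cite{AST1,AST2}. Corollary~\ref{cor:C} therefore recovers the following
part of \cite[Corollary~4.2]{AST}.

\begin{corollary}
Let $K$ be algebraically closed. If $A'$ is representation-infinite of
tilted type and $A,A'$ have the same Nakayama permutation, then
$\repdim A=3$.
\end{corollary}

The socle equivalences used for Theorem~B and Corollary~C of \cite{AST}
arise from deforming ideals, and these preserve the Nakayama permutation,
see \cite[Theorem~3.5 and Section~4]{SY}. So Corollary~\ref{cor:C} supplies
the invariance needed for those two applications.

\section{Examples}
\label{sec:examples}

The first example proves Theorem~\ref{th:B}. It also contradicts parts (b)
and (c) of \cite[Lemma~2.4]{AST}, which assert that $\rad P=\rad P'$ and
$\soc P=\soc P'$.

\begin{example}
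Let $\Delta$ be the quiver with vertices $0,1,2,3,4$ and arrows
$a_i:0\to i$ and $b_i:i\to0$, for $1\leqslant i\leqslant4$. Paths are
composed from left to right. For a permutation $\pi$ of $\{1,2,3,4\}$, let
$A_\pi$ be the quotient of $K\Delta$ by all paths of length three and the
relations
\[
  a_ib_i=a_jb_j\ \text{ for all } i,j,\qquad
  b_ia_j=0\ \text{ for } j\neq\pi(i).
\]
The linear form with value $1$ on the nonzero paths of length two, and $0$
on shorter paths, is a Frobenius form. So $A_\pi$ is selfinjective, with
socle $\rad^2A_\pi$. The quotient $B=A_\pi/\soc A_\pi$ is the radical square
zero algebra of $\Delta$, whatever $\pi$ is. It maps onto a path algebra of
type $\widetilde{\mathbb D}_4$, so $A_\pi$ is representation-infinite and
$\repdim A_\pi\geqslant3$.

Let $S_i$ be the simple modules, put $Q_i=e_iB$, and for $i\geqslant1$ let
$V_i$ be the module of length two with top $S_0$ and socle $S_i$. The
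projective module $P_1=e_1A_\pi$ has radical $V_{\pi(1)}$. Set
\[
  N=(S_0\oplus\dots\oplus S_4)\oplus Q_0\oplus V_1\oplus Q_2\oplus Q_3
  \oplus Q_4,\qquad M_\pi=N\oplus A_\pi .
\]

Let $X$ be an indecomposable nonsimple $B$-module, so that
$\rad X=\soc X$. Morphisms $Q_i\to X$ correspond to elements of $Xe_i$, and
morphisms $V_1\to X$ to elements of
\[
  E=\{x\in Xe_0\mid xa_2=xa_3=xa_4=0\}\supseteq(\rad X)e_0 .
\]
Choose elements of the spaces $Xe_i$ forming a basis of $X$ modulo
$\rad X$, and including a basis of $E$ modulo $(\rad X)e_0$. They define an
epimorphism $C\to X$ which is bijective on tops. Here $C$ has one summand
for each chosen element, namely $V_1$ for those in $E$, $P_1$ for those in
$Xe_1$, and $Q_i$ for the remaining ones in $Xe_i$.

The resulting epimorphism $C\oplus\soc X\to X$ is a right
$\add M_\pi$-approximation. Indeed, morphisms from simple modules land in
$\soc X$. An element of $E$, or of $Xe_i$ with $i\neq1$, is a linear
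combination of the elements chosen in that space plus an element of the
socle, so morphisms from $V_1$ and from $Q_i$ lift as well. The kernel is
isomorphic to the preimage of $\soc X=\rad X$ in $C$, which is $\rad C$.
This is a direct sum of simple modules and copies of $V_{\pi(1)}$.

Now take $A=A_{\mathrm{id}}$, and $A'=A_\pi$ with $\pi=(1\,2\,3\,4)$. Over
$A$, all these kernels lie in $\add N$. Hence $\gldim\End_A(N\oplus A)=3$,
and $N\oplus A$ is an Auslander generator. Over $A'$, the kernel for
$X=Q_1$ is $V_2$, which is not in $\add(N\oplus A')$. Hence
\[
  \gldim\End_{A'}(N\oplus A')\geqslant4 .
\]
On the other hand, if we add $Q_1$ to $N$ and use it in $C$ in place of
$P_1$, all the kernels become semisimple. Thus $\repdim A'=3$, and
$N\oplus A'$ is not an Auslander generator. This proves
Theorem~\ref{th:B}.

A different identification of $A/\soc A$ with $A'/\soc A'$ does not help.
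It only replaces the index $1$ in the definition of $N$ by some
$j\in\{1,2,3,4\}$, and $\pi(j)\neq j$.
\end{example}

The second example shows that algebras with the same Nakayama permutation
need not have compatible radicals. So case (c) of Theorem~\ref{th:A} is not
covered by the argument of \cite{AST}. The algebras are those of
\cite[Example~5.3]{AST}, where the study of their syzygies is attributed to
Rickard.

\begin{example}
For $\lambda\in K\setminus\{0\}$, let
$A(\lambda)=K\langle x,y\rangle/(x^2,y^2,xy-\lambda yx)$. These local
selfinjective algebras have the common socle factor
$B=K\langle x,y\rangle/(x,y)^2$. Let $X=B/(x+y)B$. Since
$(x+y)(y-\lambda x)=0$ in $A(\lambda)$, the kernel of the projective cover
$A(\lambda)\to X$ is
\[
  (x+y)A(\lambda)\cong B/(y-\lambda x)B .
\]
Its annihilator in $B$ is $K(y-\lambda x)$, so distinct values of $\lambda$
give nonisomorphic kernels. By Lemma~\ref{lem:syz} with $N=0$, the radicals
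of $A(\lambda)$ and $A(\mu)$ are not compatible for $\lambda\neq\mu$. Thus
Lemma~2.4(e) of \cite{AST} fails for this pair. So does Proposition~3.1 of
\cite{AST}, which for $N_0=0$ would make the two kernels isomorphic.
\end{example}

\end{document}
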